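# Graph Isomorphism for Eigenvalue Multiplicity Three is Complete for DET

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isomorphism of graphs with bounded eigenvalue multiplicity can be tested in polynomial time and by fast parallel algorithms. We determine its exact complexity for small multiplicities. For undirected multigraphs whose eigenvalues have multiplicity at most three, the problem is in DET, and hence in NC². It is hard for DET already for multiplicity two. Isomorphism of simple directed graphs with pairwise distinct eigenvalues is also complete for DET. Torán's lower bound for general graph isomorphism is therefore tight on these classes.

## 1 Introduction

The known bounds for graph isomorphism (GI) are far apart. The problem can be solved in quasipolynomial time [Bab16]. The best lower bound, due to Torán [Tor04], is hardness for DET, the class of problems that are NC¹-reducible to the determinant [Coo85].

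For several graph classes the gap has been closed. Thierauf and Wagner [TW08] showed that planar 3-connected GI is in UL ∩ coUL and hard for L. They asked for the exact complexity, and for an extension to all planar graphs. Both problems turned out to be complete for L [DLN08, DLNTW09], as is GI for bounded genus [EK14] and bounded treewidth [ES17]. For color classes of bounded size, Arvind, Kurur, and Vijayaraghavan [AKV05] obtained a classification by the Mod$_k$L hierarchies. All these bounds lie inside DET, and none is known to reach it.

Here we consider another classical tractable case, bounded eigenvalue multiplicity. Leighton and Miller [LM79] gave a polynomial time algorithm for multiplicity one, and Babai, Grigoryev, and Mount [BGM82] gave one for every fixed multiplicity. Fürer [Für95] removed the numerical approximation of eigenvalues. Evdokimov and Ponomarenko [EP99] treated directed graphs. Babai [Bab86] gave a Las Vegas NC algorithm, and the basic permutation group problems were put into NC by Babai, Luks, and Seress [BLS87]. This leaves open where inside NC the problem lies.

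In Section 3 we show that it is in DET for multiplicity at most three. As in [BGM82], we project the vertices to the eigenspaces. Each projection has few symmetries. We list them using rational arithmetic only, and we show that they combine to an isomorphism as soon as every three of them are compatible.

The resulting constraint problem is solved in Section 4. The difficult case is that of dihedral groups of order $2^e$. Descending through a composition series takes $e$ successive rounds of linear algebra, and $e$ can be logarithmic in the input size. We replace these rounds by a single computation of discrete logarithms in a ring of diagonal matrices.

Section 5 applies the same method to directed graphs with distinct eigenvalues, and to colored graphs whose color classes are planar and 3-connected.

In Section 6 we prove the lower bounds, by controlling the spectrum of Torán's addition gadgets. To our knowledge, these are the first natural graph classes for which GI is shown to be complete for DET.

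The results fall short of a classification for all bounded multiplicities. The upper bound stops at three, and the undirected lower bound needs loops and parallel edges. We do not improve the bounds for general GI.

## 2 Preliminaries

We use DET for functions as well as for languages. We have L ⊆ NL ⊆ DET ⊆ NC², and DET contains the Mod$_k$L hierarchies. It is closed under composition and under solving polynomially many instances in parallel. Each of our algorithms consists of a constant number of such parallel rounds.

The following tasks are in DET [Coo85, Mul87, ABO99, HAB02]:

- iterated sums and products of integers, division, and Chinese remaindering;
- powers, characteristic polynomials, minimal polynomials, and ranks of rational matrices;
- solving linear systems over $\mathbb Q$.

Fractions need not be reduced. We also use the following result, on which the upper bound of [AKV05] rests.

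**Theorem 2.1** [AKV05]. *Fix a constant $c$. Given generators of a permutation group with orbits of size at most $c$, and a set of points, generators of the pointwise stabilizer of this set can be computed within a Mod$_k$L hierarchy, and hence in DET.*

**Lemma 2.2.** *Given such a group $K$ and points $z_i,z_i'$, one can decide in DET whether the set $\{f\in K : fz_i=z_i' \text{ for all } i\}$ is empty, and otherwise compute it as a coset $f_0K'$.*

*Proof.* The group $K'$ is the pointwise stabilizer of the $z_i$. We may assume that $z_i'$ lies in the orbit $O_i$ of $z_i$. Let $K\wr\mathbb Z_2$ act on two copies of the domain and on each $O_i\times O_i$. The orbits are still bounded. An element outside $K\times K$ maps $(z_i,z_i')$ to $(f'z_i',fz_i)$ for some $f,f'\in K$. So $f_0$ exists iff some generator of the pointwise stabilizer of the pairs $(z_i,z_i')$ lies outside $K\times K$. Such a generator provides $f_0$. ∎

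An undirected *multigraph* is given by a symmetric matrix of nonnegative integers. Graphs with adjacency matrices $A$ and $B$ are *isomorphic* if $\Pi A=B\Pi$ for a permutation matrix $\Pi$. The *multiplicity* of a graph is the largest multiplicity of a root of its characteristic polynomial. We write $e_u$ for the unit vector of vertex $u$.

A *coset problem* consists of finite groups $\Gamma_1,\dots,\Gamma_m$, given by multiplication tables, and a list of constraints. A constraint names at most three of the groups and lists a left coset of a subgroup of their product. The question is whether some element of $\Gamma_1\times\dots\times\Gamma_m$ projects into all these cosets. An empty constraint is allowed and makes the answer no.

A finite group is *spherical* if it embeds into the orthogonal group $O(3)$. By the classification of these groups, a spherical group $\Gamma$ has order at most 120 or embeds into $O(2)\times O(1)$. In the second case, its intersection $T$ with $SO(2)\times O(1)$ is abelian, and every element outside $T$ is an involution that inverts $T$. In both cases we can write

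$$\Gamma=T\rtimes F, \tag{1}$$

where $T$ is abelian and generated by two elements, $|F|\le120$, and $f\in F$ acts by $t\mapsto t^{\varepsilon(f)}$ for a homomorphism $\varepsilon:F\to\{\pm1\}$.

This decomposition can be found in logspace. Take $T=1$ if $|\Gamma|\le120$. Otherwise take $T=\Gamma$ if $\Gamma$ is abelian, and let $T$ be the centralizer of an element of order greater than two if it is not.

## 3 Isomorphism for Multiplicity Three

**Theorem 3.1.** *Isomorphism of undirected multigraphs of multiplicity at most three is in DET.*

Let $G$ and $H$ have $n$ vertices and adjacency matrices $A$ and $B$. We reject unless the characteristic polynomials agree. For an eigenvalue $\lambda$, let $P_\lambda$ and $Q_\lambda$ be the orthogonal projections onto the $\lambda$-eigenspaces of $A$ and $B$. Their entries are inner products:

$$P_\lambda(u,u')=\langle P_\lambda e_u,P_\lambda e_{u'}\rangle .$$

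The algorithm has three steps.

1. We group the eigenvalues into classes whose projections are rational.
2. For each class, we list all isomorphisms between the projections of $G$ and $H$.
3. We express the compatibility of these local isomorphisms as a coset problem over spherical groups.

### Step 1: Grouping the eigenvalues

Let $D=A\oplus B$ and $E_\lambda=P_\lambda\oplus Q_\lambda$. A *test* asks whether two specified entries of $E_\lambda$ are equal. Number the tests $1,\dots,I$, where $I=(2n)^4$. Two eigenvalues are *equivalent* if they pass the same tests. Let $\Lambda_1,\dots,\Lambda_m$ be the equivalence classes. Treating roots together when no test separates them is the idea of dynamic evaluation [DDD85].

- *Input:* the matrices $A$ and $B$.
- *Output:* for every class $\Lambda_a$, the tests that it passes and the matrices $P_a=\sum_{\lambda\in\Lambda_a}P_\lambda$ and $Q_a=\sum_{\lambda\in\Lambda_a}Q_\lambda$.

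The minimal polynomial $\mu$ of $D$ has simple roots. Put $h(x,y)=(\mu(x)-\mu(y))/(x-y)$. Then $h(D,\lambda)=\mu'(\lambda)E_\lambda$ with $\mu'(\lambda)\ne0$. For test $i$, subtracting the two corresponding entries of $h(D,y)$ gives a rational polynomial $f_i(y)$, and $\lambda$ passes the test iff $f_i(\lambda)=0$.

Let $S$ be a rational symmetric matrix with characteristic polynomial $x^jg(x)$, where $g(0)\neq0$. The orthogonal projection onto its kernel is $g(S)/g(0)$, which can be computed in DET. For $S=f_i(D)$ we obtain

$$Z_i=\sum_{\lambda\text{ passes test } i}E_\lambda .$$

For a prime $r$, let $Z^{(r)}=\sum_i(2^i\bmod r)\,Z_i$. On the image of $E_\lambda$, this matrix acts as an integer $z_r(\lambda)$ between $0$ and $rI$. Equivalent eigenvalues give the same integer.

For inequivalent $\lambda$ and $\lambda'$, the difference $z_r(\lambda)-z_r(\lambda')$ is congruent modulo $r$ to a nonzero integer that does not depend on $r$. This integer has absolute value below $2^{I+1}$, and so has at most $I$ prime divisors. Hence one of the first $n^2I+1$ primes separates all the classes.

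For each of these primes and each $z\le rI$, compute the projection onto the kernel of $Z^{(r)}-z$. Take the first prime with the largest number of nonzero projections. These projections are the matrices $P_a\oplus Q_a$. Class $a$ passes test $i$ iff $Z_i(P_a\oplus Q_a)\ne0$.

### Step 2: Listing the local isomorphisms

Let $X_a=\{P_ae_u : u\in V(G)\}$ and $Y_a=\{Q_ae_v : v\in V(H)\}$. A *local isomorphism* for class $a$ is a linear isometry $g$ from the image of $P_a$ to the image of $Q_a$ that satisfies $gA=Bg$ and maps $X_a$ onto $Y_a$. We represent it by the relation

$$\rho_g=\{(u,v) : gP_ae_u=Q_ae_v\}.$$

- *Input:* the tests passed by class $a$.
- *Output:* the set $\mathcal I_a$ of all local isomorphisms for class $a$.

Let $\lambda\in\Lambda_a$. For every choice of $u_1,u_2,u_3\in V(G)$ and $v_1,v_2,v_3\in V(H)$, form the relation

$$\rho=\{(u,v) : P_\lambda(u,u_i)=Q_\lambda(v,v_i)\text{ for } i=1,2,3\}.$$

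Keep $\rho$ if every vertex of either graph occurs in it and $P_\lambda(u,u')=Q_\lambda(v,v')$ for all $(u,v),(u',v')\in\rho$. All these equations are tests. So the procedure runs in logspace and does not depend on the choice of $\lambda$.

**Lemma 3.2.** *The relations kept are exactly the $\rho_g$ with $g\in\mathcal I_a$. Each $g\in\mathcal I_a$ is determined by its restriction to the $\lambda$-eigenspace.*

*Proof.* Suppose $\rho$ is kept. For every $\lambda'\in\Lambda_a$, the assignment $P_{\lambda'}e_u\mapsto Q_{\lambda'}e_v$ for $(u,v)\in\rho$ preserves inner products. It therefore extends to an isometry between the $\lambda'$-eigenspaces. The direct sum $g$ of these isometries is in $\mathcal I_a$, and $\rho\subseteq\rho_g$. Every $u$ occurs in $\rho$, and membership of $(u,v)$ in $\rho$ depends on $v$ only through $Q_ae_v$. Hence $\rho=\rho_g$.

Conversely, let $g\in\mathcal I_a$. Since $gA=Bg$, we have $gP_\lambda e_u=Q_\lambda e_v$ for all $(u,v)\in\rho_g$. Choose $u_1,u_2,u_3$ whose projections span the $\lambda$-eigenspace, and choose $v_i$ with $(u_i,v_i)\in\rho_g$. The resulting relation $\rho$ contains $\rho_g$.

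Now let $(u,v)\in\rho$ and $(u,v')\in\rho_g$. Then $Q_\lambda e_v$ and $Q_\lambda e_{v'}$ have the same inner products with a spanning set, so they are equal. Equality of two columns is a conjunction of tests, and thus holds throughout $\Lambda_a$. Therefore $Q_ae_v=Q_ae_{v'}$ and $(u,v)\in\rho_g$. So $\rho=\rho_g$, and this relation is kept.

The same argument shows that $(u,v)\in\rho_g$ iff $gP_\lambda e_u=Q_\lambda e_v$. This gives the second claim. ∎

Running the procedure with $G$ on both sides lists the group $\Gamma_a$ of local automorphisms of $G$. Composing relations gives its multiplication table. By Lemma 3.2, $\Gamma_a$ acts faithfully and orthogonally on a space of dimension at most three. Hence it is spherical.

We reject if some $\mathcal I_a$ is empty. Otherwise we pick $\iota_a\in\mathcal I_a$, so that $\mathcal I_a=\iota_a\Gamma_a$.

### Step 3: Combining the local isomorphisms

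Let $\tau(x,y,z)=\sum_v x_vy_vz_v$. We use the classical fact that the orthogonal maps preserving this form are the permutation matrices.

**Lemma 3.3.** *$G$ and $H$ are isomorphic iff there are $g_a\in\mathcal I_a$ such that, for all classes $a,b,c$,*

$$\tau(g_ax,g_by,g_cz)=\tau(x,y,z)\qquad\text{for all } x\in X_a,\ y\in X_b,\ z\in X_c. \tag{2}$$

*Proof.* If $\Pi A=B\Pi$, then $\Pi P_\lambda=Q_\lambda\Pi$ for every $\lambda$. The restrictions of $\Pi$ are then local isomorphisms, and they satisfy (2).

Conversely, let $g=\bigoplus_a g_a$. This map is orthogonal and satisfies $gA=Bg$. It preserves $\tau$, because the sets $X_a$ together span $\mathbb R^n$. So $x=ge_u$ satisfies $\sum_v x_v^2=\sum_v x_v^3=1$. Since $|x_v|\le1$, we have $x_v^3\le x_v^2$, with equality only for $x_v\in\{0,1\}$. Thus $x=e_v$ for some $v$, and $g$ is a permutation matrix. ∎

Write $g_a=\iota_a\gamma_a$ with $\gamma_a\in\Gamma_a$. For fixed $a,b,c$, condition (2) involves at most three of the $\gamma$'s. Its solution set is empty or a left coset of the subgroup that preserves $\tau$ on $X_a\times X_b\times X_c$. All vectors involved are rational, so we can list this set in DET.

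We have obtained a coset problem over spherical groups. Theorem 3.1 now follows from Theorem 4.1 below.

## 4 Solving Coset Problems over Spherical Groups

**Theorem 4.1.** *The coset problem is in DET if all its groups are spherical, or if all its groups are abelian.*

We need two tools. The first concerns linear congruences. McKenzie and Cook [MC87] solved them in NC³. Arvind and Vijayaraghavan [AV10] reduced them to determinants using randomness. We need a deterministic version and include a proof. The diagonal matrix in it is the one from Mulmuley's rank algorithm [Mul87].

**Lemma 4.2.** *Given an integer matrix $C$, a vector $b$, and a prime power $q=p^e$ in unary, one can do the following in DET: decide whether $Cx\equiv b\pmod q$ is solvable, find a solution if there is one, and find generators of the kernel of $C$ modulo $q$.*

*Proof.* Let $\mathbb Z_{(p)}$ be the ring of rationals with denominator prime to $p$. Let $C'$ be $C$ followed by $q$ times the identity matrix. It suffices to solve $C'z=b$ over $\mathbb Z_{(p)}$.

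The matrix $C'$ has full row rank. Call a column basis $J$ *optimal* if the exponent of $p$ in $\det C'_J$ takes its minimum value $\nu$. For an optimal $J$, Cramer's rule shows that $(C'_J)^{-1}C'$ has entries in $\mathbb Z_{(p)}$. It also contains an identity matrix. So the system is solvable iff $(C'_J)^{-1}b$ has entries in $\mathbb Z_{(p)}$, and a solution and kernel generators can be read off.

It remains to find an optimal $J$. If $J_0$ is optimal, the optimal sets are exactly the column bases of $(C'_{J_0})^{-1}C'$ modulo $p$. A matroid with distinct element weights has a unique basis of minimum weight. Hence a unique optimal set $J^*$ minimizes $w(J)=\sum_{j\in J}j$. By the Cauchy–Binet formula,

$$\det\big(C'\,\mathrm{diag}(t,t^2,t^3,\dots)\,C'^{\,T}\big)=\sum_J(\det C'_J)^2\,t^{w(J)} .$$

All coefficients are divisible by $p^{2\nu}$. The first one that is not divisible by $p^{2\nu+1}$ belongs to $t^{w(J^*)}$. So the polynomial, which we compute by interpolation, determines the pair $(\nu,w(J^*))$.

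Column $j$ belongs to $J^*$ iff replacing it by zero changes this pair or makes the polynomial vanish. We test all columns in parallel. ∎

Consider a finite abelian group given by generators and relations, whose exponent is a product of polynomially bounded prime powers. Treating the primes in parallel, Lemma 4.2 lets us test membership in its subgroups and express elements by given generators.

The second tool handles the dihedral groups. Vectors are multiplied coordinatewise. A *parity equation* for $\sigma\in\{\pm1\}^\Omega$ prescribes the product of some of its coordinates.

**Lemma 4.3.** *Suppose we are given a prime power $q=p^e\ge3$ in unary, generators of a group $\Sigma\le\{\pm1\}^\Omega$, generators of a $\Sigma$-invariant subgroup $L\le\mathbb Z_q^\Omega$, and vectors $u,u'$. One can compute in DET a system of parity equations that holds for $\sigma\in\Sigma$ iff $\sigma u\equiv u'\pmod L$.*

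*Proof.* First let $p$ be odd. Put two coordinates into the same block if every generator of $\Sigma$ has the same sign on both. The indicator vector of a block is a product of vectors $(1\pm\sigma)/2$, so multiplication by it preserves $L$. The congruence therefore holds iff it holds on every block. Each $\sigma\in\Sigma$ is constant on a block, and we test both signs by Lemma 4.2.

Now let $p=2$. Consider the ring

$$R=\{r\in\mathbb Z_q^\Omega : rL\subseteq L\},$$

and let $U$ be the set of its elements with all coordinates odd. Then $U$ is a multiplicative group. It contains $\Sigma$ and acts on $\mathbb Z_q^\Omega/L$.

The conditions $r\in U$ and $ru\equiv u'\pmod L$ are linear congruences in $r$ and auxiliary unknowns. If they have no solution, we output an unsatisfiable system. Otherwise we compute a solution $r_0$. The set of all solutions is $r_0U_0$, where $U_0$ is the stabilizer of $u+L$ in $U$.

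We need multiplicative generators of $U_0$. For $1\le i\le e$, let

$$\mathfrak a_i=\{r\in R\cap2^i\mathbb Z_q^\Omega : ru\in L\}.$$

These are ideals of $R$, and

$$U_0=1+\mathfrak a_1,\qquad \mathfrak a_i\mathfrak a_i\subseteq\mathfrak a_{i+1}\ \ (i<e),\qquad \mathfrak a_e=0 .$$

By Lemma 4.2 we compute additive generators of all the $\mathfrak a_i$ in parallel.

We claim that the elements $1+r$, with $r$ among these generators, generate $U_0$. Let $x\in1+\mathfrak a_i$. For $r,r'\in\mathfrak a_i$ we have $(1+r)(1+r')\equiv1+r+r'$ modulo $\mathfrak a_{i+1}$. So some product $y$ of the chosen elements satisfies $x-y\in\mathfrak a_{i+1}$, and then $xy^{-1}\in1+\mathfrak a_{i+1}$. The claim follows by downward induction on $i$. This induction is used only in the proof, not by the algorithm.

Finally, the units of $\mathbb Z_q$ form the group $\{\pm1\}\times\langle5\rangle\cong\mathbb Z_2\times\mathbb Z_{q/4}$. As $q$ is unary, we can take discrete logarithms in every coordinate. Membership of a sign vector in $r_0U_0$ then becomes a system of linear congruences. By Lemma 4.2 we compute the sign vectors that satisfy it as an affine space over $\mathbb Z_2$, and then parity equations for this space. ∎

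*Proof of Theorem 4.1.* Write $\Gamma_a=T_a\rtimes F_a$ as in (1). In the abelian case take $T_a=\Gamma_a$. Let $T=\prod_aT_a$ and $F=\prod_aF_a$. For constraint $j$, let $T^j$ and $F^j$ be the products over the groups that it names.

The group $T\rtimes F$ acts on the left cosets of the subgroup of constraint $j$. Let $x_j$ be the subgroup itself and $y_j$ the prescribed coset. We must decide whether some element maps $x=(x_j)$ to $y=(y_j)$.

We maintain generators of a subgroup $K\le F$ and a target $y$ such that the answer is yes iff

$$tfx=y\quad\text{for some } t\in T,\ f\in K. \tag{3}$$

Initially $K=F$. To *impose* a necessary condition on $f$ whose solution set is a coset $f_0K'$, we replace $K$ by $K'$ and $y$ by $f_0^{-1}y$. This preserves the answer, because $T$ is normal. If the solution set is empty, we reject.

Lemma 2.2 lets us impose any condition that prescribes images of points in an action of $K$ with bounded orbits. We always add the regular actions of the $F_a$, so that the output consists of elements of $F$.

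*Stage 1: passing to an affine action.* The group $T$ has at most $120^3$ orbits on the cosets of constraint $j$, and $F$ permutes them. Impose $f(Tx_j)=Ty_j$ for all $j$. Afterwards $K$ preserves each orbit $Tx_j$, and $y_j$ lies in it.

Let $M_j$ be the quotient of $T^j$ by the stabilizer of $x_j$, written additively. We identify $Tx_j$ with $M_j$, so that $x_j$ becomes $0$. Let $M=\bigoplus_jM_j$, let $N$ be the image of $T$ in $M$, and let $b\in M$ correspond to $y$.

The group $K$ acts linearly on $M$ by conjugation and preserves $N$. Its action on the product of the orbits is affine, $z\mapsto fz+\delta(f)$, where

$$\delta(ff')=\delta(f)+f\delta(f'). \tag{4}$$

Condition (3) says that $\delta(f)\equiv b\pmod N$ for some $f\in K$. In the abelian case $K=1$, and Lemma 4.2 finishes the proof.

In the spherical case we impose conditions $\delta(f)\equiv b\pmod W$ for decreasing $K$-invariant subgroups $W\supseteq N$. After such a condition has been imposed, we have $b\in W$ and $\delta(K)\subseteq W$.

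*Stage 2: reducing to bounded torsion.* Let $\kappa=(120!)^3$ and $V=\{z\in M:\kappa z=0\}$. We impose the condition for $W=N+V$. It is equivalent to $\kappa\,\delta(f)\equiv\kappa b\pmod{\kappa N}$.

We use the usual averaging argument for cocycles. The component $\delta_j(f)$ depends only on the image of $f$ in $F^j$. Let $K^j$ be the image of $K$ there. Its order divides $\kappa$. Define $u\in M$ by

$$u_j=-\frac{\kappa}{|K^j|}\sum_{f'\in K^j}\delta_j(f').$$

Summing (4) over $f'\in K^j$ gives $\kappa\,\delta(f)=fu-u$. The condition becomes

$$fu\equiv u+\kappa b\pmod{\kappa N}. \tag{5}$$

Present $M$ as a quotient of $\mathbb Z^\Omega$, with one coordinate for each constraint $j$, each group $\Gamma_a$ named by $j$, and each element of $T_a$. Let $f$ act on such a coordinate by the sign with which it acts on $T_a$. This induces the linear action on $M$.

For each prime $p$ dividing $|M|$, choose a polynomially bounded power $q\ge3$ of $p$ that annihilates the $p$-part of $M$. Let $L\le\mathbb Z_q^\Omega$ be the preimage of the image of $\kappa N$ in $M/qM$. Generators of $L$ can be read from the tables.

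Lemma 4.3, applied to all these primes, turns (5) into parity equations. Each equation prescribes the image of a point in an action of $K$ on two points. So we can impose (5).

*Stage 3: removing the torsion.* We have $V=\bigoplus_j(V\cap M_j)$. Since $M_j$ is generated by six elements, each summand has order at most $\kappa^6$. Choose a composition series of each summand as a $K$-module. The group $K$ acts by commuting involutions, which have a common eigenvector over every prime field. So every composition factor has prime order, and $K$ acts on it by signs.

Taking direct sums gives a chain $V=V_0\supseteq V_1\supseteq\dots\supseteq V_\ell=0$ of constant length. Suppose that the condition for $N+V_i$ has been imposed. Then $K$ acts affinely on

$$\bar V=(N+V_i)/(N+V_{i+1}).$$

This group is generated by the images of generators of the composition factors at level $i$. Keep each image that is not in the subgroup generated by the earlier ones. The images kept have prime order at most 120. They decompose $\bar V$ into a direct sum of $K$-invariant cyclic groups.

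The affine action on $\bar V$ is therefore a product of affine actions on these cyclic groups. We compute them by Lemma 4.2. They have bounded orbits, so we can impose the condition for $N+V_{i+1}$.

If we have not rejected after $\ell$ repetitions, then $b\in N$, and (3) holds with $f=1$. The total number of rounds is constant. ∎

## 5 Directed Graphs and Planar Color Classes

Theorem 4.1 also applies when the vertices, rather than the eigenvalues, split into classes with few symmetries.

Suppose the vertex sets of $G$ and $H$ are partitioned into corresponding classes. Suppose also that for each class we can list a coset $\iota_a\Gamma_a$ of bijections that contains the restriction of every isomorphism. For two classes, possibly equal, the choices that preserve edges and non-edges between them form a coset or the empty set. So isomorphism is a coset problem over the $\Gamma_a$.

**Theorem 5.1.** *Isomorphism of directed graphs of multiplicity one is in DET.*

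*Proof.* Reject unless the adjacency matrices $A$ and $B$ have the same characteristic polynomial. Classify each vertex $u$ of $G$ by the monic polynomial $\mu$ of least degree with $\mu(A)e_u=0$. Do the same in $H$. Isomorphisms preserve $\mu$, so we reject unless corresponding classes have equal size.

Since the eigenvalues are distinct, $\ker\mu(A)$ has dimension $\deg\mu$. It therefore equals $\mathbb Q[A]e_u$. Fix $u$ in a class. For every $u'$ in that class we can compute a polynomial $f_{u'}$ with $e_{u'}=f_{u'}(A)e_u$.

An isomorphism that maps $u$ to $v$ must map $e_{u'}$ to $f_{u'}(B)e_v$. We try every $v$ in the corresponding class of $H$, and keep those for which this rule defines a bijection between the classes. We reject if there are none.

The maps kept are the isomorphisms $\ker\mu(A)\to\ker\mu(B)$ of $\mathbb Q[x]$-modules that match the unit vectors of the two classes. They form a coset of a group of automorphisms of the cyclic module $\mathbb Q[x]/(\mu)$. This group is abelian, so Theorem 4.1 applies. ∎

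**Theorem 5.2.** *Isomorphism is in DET for colored graphs in which every color class induces a planar 3-connected graph. The edges between the classes may be arbitrary.*

*Proof.* The codes of [TW08], computed for all starting edges and both embeddings, list all isomorphisms between two planar 3-connected graphs. The automorphism group of such a graph is spherical, by a theorem of Mani [Man71]. So Theorem 4.1 applies. ∎

## 6 Hardness for DET

All hardness results refer to NC¹-reductions, the reductions that define DET.

**Theorem 6.1.** *Isomorphism is hard for DET on each of the following classes:*

1. *undirected multigraphs of multiplicity at most two, with polynomially bounded matrix entries;*
2. *directed graphs of multiplicity one, without loops or parallel edges.*

The determinant is a difference of two path counts in acyclic graphs that can be built by NC¹ circuits [MV97]. A path count is the last value of a program whose variables are set to $0$, to $1$, or to the sum of two distinct earlier variables. By Chinese remaindering, it suffices to compare this value with every residue modulo polynomially many small primes. Hence the following problem is hard for DET.

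> **Addition Systems**
>
> *Input:* a prime $p\ge11$ in unary, and equations of the forms $x_i=c$ and $x_k=x_i+x_j$, with $i,j,k$ distinct. Every variable occurs in some equation.
>
> *Question:* is there a solution in $\mathbb Z_p$?

We first recall Torán's gadgets [Tor04], which generalize those of Cai, Fürer, and Immerman [CFI92]. The graphs $G$ and $H$ have the same vertices, divided into *blocks*.

- A variable $x_i$ has a block $\mathbb Z_p$.
- An equation $x_k=x_i+x_j$ has a block $\mathbb Z_p^2$. Its vertex $(y,z)$ is *linked* to the vertices $y$, $z$, and $y+z$ in the blocks of $x_i$, $x_j$, and $x_k$, respectively.
- An equation $x_i=c$ has a block with one vertex. It is linked to vertex $0$ of the block of $x_i$ in $G$, and to vertex $c$ in $H$.

Given a solution $(t_i)$, translate the variable blocks by $t_i$ and the addition blocks by $(t_i,t_j)$. This maps the links of $G$ to those of $H$.

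Conversely, suppose a bijection preserves every block and maps the links of $G$ to those of $H$. Let $t_i$ be the image of $0$ in the block of $x_i$. The links of the one-vertex blocks and of the vertices $(0,0)$ show that $(t_i)$ is a solution.

It remains to give the blocks a translation-invariant structure that distinguishes them and controls the spectrum.

*Proof of part 1.* Let $\omega(s)=2\cos(2\pi s/p)$. For $s\ne\pm s'$ in $\mathbb Z_p$,

$$|\omega(s)-\omega(s')|=4\left|\sin\frac{\pi(s+s')}p\,\sin\frac{\pi(s-s')}p\right|\ge\frac{16}{p^2}. \tag{6}$$

In a variable block, join vertices with difference $\pm1$. The eigenvalues are the $\omega(s)$.

In an addition block, join vertices with difference $\pm(1,0)$, $\pm(0,1)$, and $\pm(1,1)$ by $p^4$, $p^2$, and $1$ parallel edges, respectively. The eigenvalues are

$$p^4\omega(s)+p^2\omega(t)+\omega(s+t),\qquad (s,t)\in\mathbb Z_p^2 .$$

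If all three terms agree for $(s,t)$ and $(s',t')$, then $s^2$, $t^2$, and $st$ agree in $\mathbb Z_p$. Hence $(s,t)=\pm(s',t')$. Otherwise consider the first term that differs. By (6), the two eigenvalues differ by at least $16p^2-4p^2-4$, $16-4$, or $16/p^2$, respectively.

All these eigenvalues have absolute value at most $3p^4$. Number the blocks, and add $7p^4\ell$ to the diagonal entries of block $\ell$. The resulting block diagonal matrix $A_0$ has multiplicity at most two. Its distinct eigenvalues differ by at least $16/p^2$.

Let $n$ be the number of vertices, and let $A_1$ be the symmetric 0-1 matrix of the links. We take

$$A=np^2A_0+A_1,$$

and define $B$ in the same way from the links of $H$.

In the sorted list of eigenvalues of $np^2A_0$, entries two positions apart differ by at least $16n$. By Weyl's inequality, adding $A_1$ moves each entry by at most $\|A_1\|\le n$. So $A$ has multiplicity at most two, and so does $B$.

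The diagonal entries force every isomorphism to preserve the blocks. Hence $G$ and $H$ are isomorphic iff the system is solvable. ∎

*Proof of part 2.* Give each block the structure of a directed Cayley graph. The connection set is $\{1\}$ for $\mathbb Z_p$, it is $\{(1,0),(0,1),(0,2),(0,-3)\}$ for $\mathbb Z_p^2$, and it is empty for a single vertex. The eigenvalues lie in $\mathbb Q(\zeta)$, where $\zeta$ is a primitive $p$-th root of unity.

Within a block the eigenvalues are distinct. This is clear except for $\mathbb Z_p^2$, where they are $\zeta^s+\zeta^t+\zeta^{2t}+\zeta^{-3t}$. Every rational relation among $1,\zeta,\dots,\zeta^{p-1}$ has equal coefficients. So the eigenvalue determines the multiset $\{s,t,2t,-3t\}$. The sum of this multiset is $s$. The other three elements have power sums $14t^2$ and $-18t^3$, which determine $t$ because $p\ge11$.

Let $W_d$ be the directed cycle on $0,\dots,d-1$ with an additional edge from $d-1$ to $1$. Its characteristic polynomial is $x^d-x-1$, which is irreducible over $\mathbb Q$ by a theorem of Selmer [Sel56]. For a prime $d>p$ it remains irreducible over $\mathbb Q(\zeta)$, since $d$ is coprime to $p-1$.

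Assign distinct small primes $d>p$ to the blocks. Replace each block by the Cartesian product of its Cayley graph with $W_d$. Attach the links at the copies that belong to vertex $0$ of $W_d$, and direct them from the equations to the variables.

The new blocks are the strongly connected components. They have different sizes, so every isomorphism preserves them. It also preserves the set of vertices that carry links. Hence $G$ and $H$ are again isomorphic iff the system is solvable.

The adjacency matrices are block triangular. Their eigenvalues are the sums $\theta+\gamma$, where $\theta$ is a root of $x^d-x-1$ and $\gamma$ is an eigenvalue of the corresponding Cayley graph. Over $\mathbb Q(\zeta)$, this sum has degree $d$ and trace $d\gamma$. It therefore determines the block, then $\gamma$, and then $\theta$. So all eigenvalues are distinct. ∎

In both constructions, each matrix entry is obtained from the equations by simple arithmetic on numbers of logarithmic length. So they are NC¹-reductions. Together with Theorems 3.1 and 5.1, this gives the classification.

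**Corollary 6.2.** *Isomorphism is complete for DET on undirected multigraphs of multiplicity at most two, on those of multiplicity at most three, and on simple directed graphs of multiplicity one.*

## Open Problems

The main question is whether Theorem 3.1 holds for every fixed multiplicity $k$. The reduction of Section 3 carries over and yields a coset problem over finite subgroups of $O(k)$. For $k\ge4$, however, a group can act on its large abelian normal subgroup through a nonabelian quotient. Lemma 4.3 relies on commutativity.

We also do not know whether part 1 of Theorem 6.1 holds for simple undirected graphs, or what the exact complexity is for undirected graphs of multiplicity one.
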